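# Compact moduli of Dolgachev surfaces and of elliptic surfaces without a section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compactify the moduli space of Dolgachev surfaces by an explicit projective orbifold, without choosing a multisection or polarization. Every family of semi-log-canonical minimal degenerations over a normal base maps to it. We read off the degenerations from its points and list its boundary divisors. For elliptic surfaces with arbitrary base genus, index and multiplicities, we prove that the Jacobian extends to a finite morphism between stable pair compactifications, and we describe the boundary surfaces. As an application, a very general Dolgachev surface contains exactly twelve rational curves.

## 1. Introduction

We work over $\mathbb C$.

### Previous results

For elliptic surfaces with a section, compact moduli spaces and their boundaries are well understood [Mi, AB, In]. Without a section, three kinds of results are known.

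* **Existence.** Birkar [Bi] and Inchiostro–Zhao [IZ2] construct projective moduli spaces once a relatively ample divisor is chosen. Lee and Lee [LL] obtain such spaces for rational elliptic surfaces with a multiple fiber. They raise the problems of compactifying the moduli of Dolgachev surfaces and of finding the limits when a multiple fiber meets an additive fiber.
* **Degree two.** Zanardini [Za] treats Halphen pencils of index two by GIT. Inchiostro–Zhao [IZ1], building on [ISZ], describe the stable limits of surfaces with a bisection, using the fiberwise involution.
* **Particular degenerations.** Kawamata [Ka] classifies normal degenerations with Wahl singularities. Canedo–Urzúa [CU] extend this to weighted homogeneous rational homology disk singularities. Lee and Lee [LL, Corollary 5.3] smooth certain unions of two rational surfaces to Dolgachev surfaces.

### New results

Fix $2\le p<q$. A *Dolgachev surface of type $(p,q)$* is a relatively minimal elliptic surface over $\mathbb P^1$ with $\chi(\mathcal O)=1$ and exactly two multiple fibers, of multiplicities $p$ and $q$. We do not need $p$ and $q$ to be coprime. Put
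$$\{s_1<\dots<s_N\}=\left\{\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\right\}\cap\left(\tfrac1p,\,1-\tfrac1q\right).$$

In §5 we define a quotient $\overline D_{p,q}$ of an explicit smooth variety by a proper torus action. Each point $\xi\in\overline D_{p,q}$ determines a chain $Z_\xi$ of at most $N+1$ projective lines, with a Weierstrass equation on each link.

**Theorem A.** *The variety $\overline D_{p,q}$ is projective of dimension $10$. The points of a dense open subset $D_{p,q}$ are the isomorphism classes of Dolgachev surfaces of type $(p,q)$.*

1. *Let $\mathcal X\to S$ be a projective locally stable family over a normal variety. Suppose all fibers have nef canonical class and the general fiber is a Dolgachev surface of type $(p,q)$. Then the classifying map extends to a morphism $S\to\overline D_{p,q}$.*
2. *If $s\mapsto\xi$, the Iitaka fibration of $X_s$ has base $Z_\xi$. Its $j$-map, the log canonical thresholds of its fibers over smooth points, and the birational types of its elliptic components are given by Proposition 6.1. Every $\xi$ occurs.*
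3. *The boundary divisors are exactly the following.*
   * *One for each $s_k$. Its general point represents two Halphen surfaces, of indices $p$ and $q$, glued along twisted additive fibers of dual types.*
   * *One for each cusp of $X_1(m)$, $m\in\{p,q\}$, at which the torsion point has order $n<m$ in the component group. Its general point represents a normal surface with one Wahl singularity, of index $m/n$.*
4. *If $p,q\in\{2,\dots,10,12\}$, then $\overline D_{p,q}$ is toric. Otherwise it is not unirational. If $p\ge7$, it is a Zariski locally trivial bundle over $X_1(p)\times X_1(q)$, whose fiber is a toric eightfold independent of $p$ and $q$.*

Thus degenerations of the types found by Kawamata and by Lee and Lee account for all boundary divisors. Minimal limits are not unique, so Theorem A describes them only up to birational modification. We do not claim that $\overline D_{p,q}$ carries a universal family.

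The next theorem concerns moduli spaces of actual stable surfaces. Call a relatively minimal elliptic surface $X\to C$ *ordinary* if its singular fibers are $12\chi>0$ nodal curves, with sum $F_{\rm nod}$, and multiple fibers $m_iF_i$ with $F_i$ smooth. A line bundle $L$ of degree $d\ge1$ on the generic fiber determines a multisection
$$W=\overline{\{x:\mathcal O(dx)\cong L\}}$$
of degree $d^2$.

Fix rational numbers $c_i,c\in[0,1)$ and put $w_i=1-(1-c_i)/m_i$. On $X$ and its Jacobian $J$ consider
$$B=\sum c_iF_i+cF_{\rm nod},\qquad B_J=\sum w_iJ_i+cJ_{\rm nod},$$
where $J_i$ and $J_{\rm nod}$ are the corresponding fibers. Assume that $K_X+B$ has Iitaka dimension one. Assume also that the weights are *generic*:
$$\sum_{i\in I}w_i+kc\notin\tfrac1{12}\mathbb Z\quad\text{for all }I\text{ and }0\le k\le12\chi\text{ with }(I,k)\ne(\emptyset,0).$$

**Theorem B.** *Take any irreducible family of ordinary $(X,L)$. Let $\overline M$ be the normalized closure of the locus of $((X,B),W)$ in Birkar's projective moduli space. Define $\overline M_J$ likewise, using $(J,B_J)$ and the zero section.*

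1. *Taking Jacobians extends to a finite surjective morphism $\overline M\to\overline M_J$. Hence $\overline M$ is the normalization of $\overline M_J$ in $\mathbb C(\overline M)$.*
2. *Every surface in $\overline M$ is fibered, with one-dimensional fibers, over the same nodal curve as its image in $\overline M_J$. Away from finitely many smooth points of that curve, it is locally a family of smooth genus one curves and $d$-gons, or, over a node, a cyclic quotient of such a family. The remaining fibers are listed, up to crepant equivalence, in Proposition 3.3.*

Lee and Lee expected that a Dolgachev surface has a smooth rational $pq$-multisection [LL, Remark 3.6]. A point of $\overline D_{p,q}$ shows that this fails.

**Theorem C.** *Let $X$ be a very general Dolgachev surface of type $(p,q)$, with fiber class $F$. Every irreducible curve $\Gamma\subset X$ of geometric genus $g$ that is not contained in a fiber satisfies*
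$$2g-2\ \ge\ \Big(1-\frac1p-\frac1q-\frac1{\operatorname{lcm}(p,q)}\Big)\,\Gamma\cdot F\ \ge\ 0 .$$
*In particular, the only rational curves on $X$ are its twelve nodal fibers.*

For very general elliptic surfaces over $\mathbb P^1$ with a section and $p_g\ge2$, finiteness of rational curves is due to Ulmer [Ul].

Our auxiliary model in §3 is a twisted stable map in the sense of Abramovich–Vistoli [AV]. The idea of controlling limits by the minimal model program on the base appears in [ISZ]. The construction in §5 follows the theory of toric quotients [KSZ].

## 2. Conventions and quoted results

Throughout, $(T,0)$ is a smooth pointed curve with local parameter $\pi$, and $T^*=T\setminus0$. We shrink $T$ and make finite base changes freely. Two pairs, possibly with negative coefficients, are *crepant* if they are birational and have the same log discrepancies.

**(F1) Local stability.** A locally stable family over a normal base is a flat family with slc fibers and $\mathbb Q$-Cartier relative log canonical divisor. This is preserved by base change. Over $T$, with $\mathcal X$ normal, it is equivalent near $X_0$ to $(\mathcal X,\mathcal B+X_0)$ being lc, by adjunction and its inversion [K23, Chapters 2 and 4]. A *minimal degeneration* is a projective locally stable family over $T$, smooth over $T^*$, with $K_{\mathcal X}+\mathcal B$ nef over $T$.

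**(F2) Stable minimal models.** A *stable minimal model* $((X,B),W)$ is a projective slc pair with $K_X+B$ semiample, together with $W\ge0$ such that $(X,B+\delta W)$ is slc and $K_X+B+\delta W$ is ample for $0<\delta\ll1$. For fixed coefficient denominators and numerical invariants, these form a proper Deligne–Mumford stack with projective coarse space [Bi, Theorem 1.14]. The objects in Theorem B are stable minimal models, because their fibers are irreducible and the pairs are klt. The same holds for ordinary Dolgachev surfaces with $B=0$.

**(F3) Kodaira's formula.** For a minimal equation $y^2=x^3+ax+b$, put $\ell=\min\{v(a)/4,v(b)/6\}$. Its values are:

| fiber | $I_k$ | $II$ | $III$ | $IV$ | $I_k^*$ | $IV^*$ | $III^*$ | $II^*$ |
|---|---|---|---|---|---|---|---|---|
| $\ell$ | $0$ | $1/6$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $3/4$ | $5/6$ |

A non-multiple fiber has log canonical threshold $1-\ell$, and a fiber $nI_k$ has threshold $1/n$. For general $\tau\in\mathbb P^1$,
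$$K_X\sim_{\mathbb Q}f^*\Big(K_C+\sum_z\big(1-\operatorname{lct}(X;f^*z)\big)z+\tfrac1{12}j^*\tau\Big).$$

**(F4) Ogg–Shafarevich theory** [CDL, Chapter 4]. Let $E_z$ be the fiber at $z$ of the minimal Weierstrass model of the Jacobian $J$. The torsor $X$ has a local invariant in $H_1(E_z,\mathbb Q/\mathbb Z)$, whose order is the multiplicity of the fiber. This group is zero for additive fibers. Concretely, $W$ is a $J[d]$-torsor inducing $X$, and the invariant is the image of the translation part of the monodromy of $W$ around $z$. If $J$ is a rational elliptic surface, every finitely supported collection of local invariants comes from exactly one torsor. This also holds over algebraically closed extensions of $\mathbb C$.

## 3. One-parameter degenerations

Let $f_t:X_t\to C_t$ be a projective family of relatively minimal elliptic surfaces over $T^*$, with $L$, $d$ and $W$ as above. Let $P=\sum x_i$ be a sum of disjoint sections of the family of curves, including all points with singular fibers. Let $B_t$ be the pullback of an effective $\mathbb Q$-divisor supported on $P$, with $(X_t,B_t)$ lc. Put
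$$w_i=1-\operatorname{lct}(X_t,B_t;f_t^*x_i),\qquad H=j^*\tau,\qquad\Theta=\sum w_ix_i+\tfrac1{12}H .$$
By (F3), $K_{X_t}+B_t\sim_{\mathbb Q}f_t^*(K_{C_t}+\Theta)$. We assume that $K_{C_t}+\Theta$ has positive degree.

### A toroidal model

Take the elliptic modular surface of level $7d$ over $X(7d)$ [Sh]. Contract the fiber components that miss the $d$-torsion sections. The result $\mathcal E\to X(7d)$ is a family of elliptic curves and $d$-gons. Its $d$-torsion sections are disjoint, lie in the smooth locus, and have relatively ample sum. The group $G=(\mathbb Z/d)^2\rtimes SL_2(\mathbb Z/7d)$ acts, preserving this sum.

Away from $P$, the choices of a point of $W$ and a symplectic level $7d$ structure form a $G$-torsor over the family of curves. On this torsor, $(X,W)$ is equivariantly the pullback of $(\mathcal E,\mathcal E[d])$.

Let $\mathcal C\to T$ be the stable limit of the pointed maps $j:(C_t,P)\to\mathbb P^1$. Let $\mathcal C'$ be its normalization in the $G$-torsor. By Abhyankar's lemma, after base change $\mathcal C'\to\mathcal C$ is unramified along $C_0$. By purity it is then an admissible cover of nodal curves: it is étale away from $P$ and the nodes, and cyclic near them. Since $X(7d)\to\mathbb P^1$ is finite, $\mathcal C'$ maps to $X(7d)$. Define
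$$\mathcal Y'=\mathcal C'\times_{X(7d)}\mathcal E,\qquad\varphi:\mathcal Y=\mathcal Y'/G\to\mathcal C .$$
Let $\mathcal W_{\mathcal Y}$ be the image of the $d$-torsion sections.

Put $\partial=C_0+P$ and $\partial_{\mathcal Y}=\varphi^{-1}(\partial)_{\rm red}$. At a node of a fiber, $\mathcal Y'$ has equation $xy=h$, where $h$ is a function on $\mathcal C'$ vanishing only over $\partial$. Thus $h$ is a unit times a monomial, and $\mathcal Y'$ is toroidal. Also, $\omega_{\mathcal E/X(7d)}^{12}$ is the pullback of $j^*\mathcal O(1)$, and both quotient maps are étale off the boundary. Hence
$$(\mathcal Y,\partial_{\mathcal Y})\text{ is lc},\qquad K_{\mathcal Y}+\partial_{\mathcal Y}\sim_{\mathbb Q}\varphi^*\big(K_{\mathcal C}+\partial+\tfrac1{12}H\big).\tag{1}$$

For general $\tau$, the pair $(\mathcal C,\partial+\frac1{12}H)$ is lc. Let $\rho:\mathcal C\to\mathcal Z$ be the weighted stable reduction of $(\mathcal C,\Theta)$ [Ha]. Thus $\mathcal Z$ is the unique nodal extension on which $\Theta$ avoids the nodes, $\Theta|_{Z_0}$ has multiplicities at most $1$, and $K_{\mathcal Z}+\Theta$ is ample. It does not depend on the general point $\tau$.

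For a smooth point $z\in Z_0$, let $\gamma(z)$ and $\ell(z)$ be the multiplicities at $z$ of $\Theta|_{Z_0}$ and $\frac1{12}H|_{Z_0}$, for general $\tau$. Then
$$\gamma(z)=\ell(z)+\sum_{x_i(0)=z}w_i\le1,\qquad\ell(z)\in\tfrac1{12}\mathbb Z .$$
Put $\Sigma=\rho(P)\cap Z_0$.

**Lemma 3.1.** *The map $\rho$ is an isomorphism over $\mathcal Z\setminus\Sigma$.*

*Proof.* Suppose $\rho^{-1}(z)$ is a curve disjoint from $P$. It is a tree of rational curves. By stability, $j$ is nonconstant on each component having at most two nodes.

On a component with one node, the $G$-cover is étale over $\mathbb A^1$, hence trivial. So $j$ lifts to a nonconstant map $\mathbb P^1\to X(7d)$. This is impossible, since $X(7d)$ has positive genus.

The tree is therefore a chain and $z$ is a node. But then $H$ passes through a node of $Z_0$, a contradiction. ∎

Write
$$\rho^*(K_{\mathcal Z}+Z_0+\Theta)=K_{\mathcal C}+\partial+\tfrac1{12}H-R .$$
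The $\mathbb Q$-Cartier divisor $R$ is effective and supported on $\partial$. It contains no strict transform of a component of $Z_0$. Put $B_{\mathcal Y}=\partial_{\mathcal Y}-\varphi^*R$. By (1), $(\mathcal Y,B_{\mathcal Y})$ has nonnegative log discrepancies, and
$$K_{\mathcal Y}+B_{\mathcal Y}\sim_{\mathbb Q}(\rho\varphi)^*(K_{\mathcal Z}+Z_0+\Theta).\tag{2}$$

### Arbitrary minimal degenerations

**Proposition 3.2.** *Let $(\mathcal X,\mathcal B)\to T$ be any minimal degeneration extending the given family.*

1. *The pair $(\mathcal X,\mathcal B+X_0)$ is crepant to $(\mathcal Y,B_{\mathcal Y})$. The fibrations extend to $f:\mathcal X\to\mathcal Z$, and $f_0:X_0\to Z_0$ is the Iitaka fibration of $K_{X_0}+B_0$.*
2. *A component of $Z_0$ with $j\not\equiv\infty$ is dominated by exactly one component of $X_0$, which is birational to the corresponding component of $Y_0$. Over a component with $j\equiv\infty$, the general fiber is a cycle of rational curves.*
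3. *For every smooth point $z\in Z_0$, we have $\operatorname{lct}(X_0,B_0;f_0^*z)=1-\gamma(z)$. If $\gamma(z)<1$, then $f_0^{-1}(z)$ contains no component and no double curve of $X_0$.*

The threshold is understood to be zero if the fiber contains a component of $X_0$.

*Proof.* (1) On a common resolution, let $\Delta$ be the pullback of $K_{\mathcal X}+\mathcal B+X_0$ minus that of $K_{\mathcal Y}+B_{\mathcal Y}$. Its coefficient along a divisor $E$ is the difference of log discrepancies $A_{\mathcal Y}(E)-A_{\mathcal X}(E)$.

Over $T^*$ the two models agree away from $P$. Over the generic point of $x_i$, Zariski's lemma shows that $\Delta$ is a multiple of the fiber. That multiple is zero, because both pairs have threshold $1-w_i$ there. So $\Delta$ lies over $0$.

Components of $X_0$ have $A_{\mathcal X}=0$, so the pushforward of $\Delta$ to $\mathcal X$ is effective. By (2), $-\Delta$ is nef over $\mathcal X$. The negativity lemma [KM, 3.39] gives $\Delta\ge0$.

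On the other hand, $\Delta$ is nef over $\mathcal Z$. A component of $Y_0$ dominating a component of $Z_0$ has $A_{\mathcal Y}=0$, so it does not occur in $\Delta$. By Zariski's lemma at the generic points of $Z_0$, the image of $\Delta$ in $\mathcal Z$ is finite. Restrict $\Delta$ to a general very ample surface, which is generically finite over $\mathcal Z$. The restriction is effective, contracted and relatively nef, so it vanishes by negative definiteness. Hence $\Delta=0$.

By (2), $K_{\mathcal X}+\mathcal B$ is semiample over $T$ and defines $f$. The fibers of $f_0$ are connected, $X_0$ is reduced and $Z_0$ is seminormal. So $f_{0*}\mathcal O_{X_0}=\mathcal O_{Z_0}$.

(3) Add to $P$ a general section $x$ through $z$, with weight zero. This changes neither $\mathcal Z$ nor $\Theta$. For $s\ge0$, the following conditions are successively equivalent, by (F1), part (1) and equation (1):

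* $(X_0,B_0+sf_0^*z)$ is slc;
* $(\mathcal X,\mathcal B+X_0+sf^*x)$ is lc;
* $(\mathcal Y,\partial_{\mathcal Y}-\varphi^*(R-s\rho^*x))$ has nonnegative log discrepancies;
* the divisor $R-s\rho^*x$, which is supported on $\partial$, is effective;
* $(\mathcal Z,Z_0+\Theta+sx)$ is lc;
* $\gamma(z)+s\le1$.

If these hold for some $s>0$, no lc center of $(\mathcal X,\mathcal B+X_0)$ lies over $z$. Components and double curves of $X_0$ are such centers.

(2) Components of $X_0$ have $A_{\mathcal Y}=0$. Over a generic point of $Z_0$ with $j\ne\infty$, the map $\varphi$ is smooth, so there is only one such divisor. If $j\equiv\infty$, the general fiber is a nodal curve with numerically trivial canonical class, and is a limit of elliptic curves with $j\to\infty$. It is therefore a cycle. ∎

In particular, the triple $(Z_0,j,\gamma)$ depends only on the surface $(X_0,B_0)$. We call it the *base invariant*.

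### The fibers with positive threshold

Let $\Pi$ be a cycle of rational curves and $\mathbb D$ a disc. We extend Kodaira's notation by two types. Type $nI_\infty$ is the central fiber of $(\Pi\times\mathbb D)/\mu_n$, where $\mu_n$ rotates the disc and freely rotates the cycle. Type $I_\infty^*$ is the central fiber of $(\Pi\times\mathbb D)/\mu_2$, where $\mu_2$ rotates the disc and reflects the cycle.

**Proposition 3.3.** *Suppose $X_t$ is ordinary and $\gamma(z)<1$. Then at most one multiple fiber specializes to $z$. Let $m$ be its multiplicity, or $m=1$ if there is none. Near the fiber over $z$, the surface $X_0$ is crepant to $(\hat X,\beta\hat X_z)$, where $\hat X$ is a relatively minimal elliptic surface or one of the models above, and:*

| $m$ | type of $\hat X_z$ | $\beta$ |
|---|---|---|
| $1$ | any non-multiple Kodaira type, $I_\infty$, or $I_\infty^*$ | $0$ |
| $\ge2$ | $mI_0$ | $0$ |
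| $\ge2$ | $nI_k$, with $1\le k\le\infty$ and $n$ dividing $m$ | $1/n-1/m$ |
| $2,3,4,5$ | $II$ | $1-1/m$ |
| $2,3$ | $III$ | $1-1/m$ |
| $2$ | $IV$ | $1/2$ |

*For non-normal surfaces, crepancy refers to the normalizations with their conductors.*

*Proof.* Multiple fibers have $w_i\ge\frac12$, which gives the first claim. Near $z$, the map $f$ is equidimensional, so $\mathcal B=f^*\sum(w_i-1+1/m_i)x_i$, with $m_i=1$ for non-multiple fibers. Therefore $K_{X_0}$ is $\mathbb Q$-linearly trivial near the fiber. With $\ell=\ell(z)$, Proposition 3.2(3) becomes
$$\operatorname{lct}(X_0;f_0^*z)=\tfrac1m-\ell>0.\tag{3}$$

On a punctured neighborhood of $z$ in the smooth surface $\mathcal Z$, the Jacobians form a family of smooth and nodal cubics. Along $Z_0$ this follows from Lemma 3.1. The Hodge bundle and the Weierstrass coefficients $a,b$ extend across $z$. Since $H$ is a general member of the pencil spanned by $a^3$ and $b^2$,
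$$\ell=\min\{v_z(a|_{Z_0})/4,\ v_z(b|_{Z_0})/6\}<1 .$$

*Suppose $j\not\equiv\infty$.* The restricted equation is minimal, and $X_0$ is normal near the fiber. Let $\hat X$ be its relatively minimal model. By Zariski's lemma, $X_0$ is crepant to some $(\hat X,\beta\hat X_z)$. By (3),
$$\beta=\operatorname{lct}(\hat X;\hat X_z)-\tfrac1m+\ell.\tag{4}$$

If $\ell>0$, the fiber is additive and $\beta=1-1/m$. The inequality $\ell<1/m$ and (F3) give the listed cases.

If $\ell=0$, then $\hat X_z=nF$ with $F$ smooth or nodal, and $\beta\hat X_z=F-\frac1m\hat X_z$. A component $E$ of $f_0^{-1}(z)$ has log discrepancy $1$, so
$$1=A_{\hat X,F}(E)+v_E(\hat X_z)/m .$$
The first term is a nonnegative integer and the second is positive. Hence
$$A_{\hat X,F}(E)=0,\qquad n\,v_E(F)=m.\tag{5}$$
So $n$ divides $m$. If $F$ is smooth, then $E=F$ and $n=m$.

*Suppose $j\equiv\infty$.* The restricted equation is $y^2=(x-\sigma)^2(x+2\sigma)$, and $\ell=v_z(\sigma)/2\in\{0,\frac12\}$. The monodromy reverses the orientation of the cycle exactly when $\ell=\frac12$.

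Let $\hat X$ be the model of type $nI_\infty$ or $I_\infty^*$ with the same monodromy on the dual graph. By Tsen's theorem, the normalizations of $X_0$ and $\hat X$ are birational over the disc, compatibly with the conductors. On a cycle, an even pluricanonical form has the same residue at every node. So the two surfaces are crepant for a single $\beta$, common to all components, and (4) holds.

If $\ell=0$, the argument for (5) applies unchanged. If $\ell=\frac12$, then (3) forces $m=1$. The threshold of $I_\infty^*$ is $\frac12$, so $\beta=0$. ∎

**Lemma 3.4.** *If $((\mathcal X,\mathcal B),\mathcal W)$ is a family of stable minimal models, then $(\mathcal X,\mathcal W)\cong(\mathcal Y,\mathcal W_{\mathcal Y})$ over $\mathcal Z\setminus\rho(P)$.*

*Proof.* Over this open set, $(\mathcal X,X_0+\delta\mathcal W)$ and $(\mathcal Y,Y_0+\delta\mathcal W_{\mathcal Y})$ are lc with relatively ample log canonical divisors. They agree over $T^*$. The negativity lemma, applied in both directions, shows that they are crepant. Ampleness then makes them isomorphic. ∎

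## 4. Proof of Theorem B

Let $\Omega$ be the closure of the image of our family in the product of the two coarse moduli spaces. By (F2), each point of $\Omega$ consists of the stable limits of a one-parameter family and of its Jacobian family. These two families have the same $C_t$, $j$, $P$ and weights. So **the two limits have the same base invariant.**

All weights are positive, so $\Sigma$ consists of smooth points. By Lemma 3.1, $\Sigma$ is the support of $\gamma$. Genericity gives $\gamma<1$ everywhere. Proposition 3.2(3), Proposition 3.3 and Lemma 3.4 now give the description in part (2).

**Claim.** *Only countably many of these stable limits have a given base invariant.*

Over $Z_0\setminus\Sigma$, Lemma 3.4 shows that $(X_0,W_0)$ is determined by an admissible $G$-cover and an equivariant lift of $j$ to $X(7d)$. There are finitely many choices. Fix one. This fixes the function fields of the components of $X_0$. It also fixes the conductor and its gluing involution, because no double curve lies over $\Sigma$.

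Consider a component of the normalization and a point $z\in\Sigma$. Fix a smooth model of this component, proper over the base, on which the conductor and the fiber have normal crossings. By Zariski's lemma, the crepant boundary on this model is determined up to a rational multiple of the fiber. This leaves countably many choices.

The threshold at $z$ is positive, so all divisors over $z$ have positive log discrepancy. Components of $f_0^{-1}(z)$ have log discrepancy at most $1$. A divisor centered at a point lying on only one boundary curve, of coefficient less than $1$, has log discrepancy greater than $1$. So the fiber components are found by repeatedly blowing up crossing points of the boundary. There are countably many such divisors.

A birational map of normal projective surfaces that is an isomorphism in codimension one is an isomorphism. Hence there are countably many possibilities for the normalization of $X_0$. The normalization, conductor and involution determine $X_0$ [K13, Proposition 5.3]. The coefficients of $B_0$ and $W_0$ along the remaining fiber components are rational. This proves the claim.

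The claim applies equally to the Jacobians, with $d=1$. Both projections from $\Omega$ therefore have countable fibers. They are projective, so they are finite.

An ordinary pair $(X,B)$ determines $(J,B_J)$, so the first projection is birational onto its image. Hence $\overline M$ is the normalization of $\Omega$. The second projection induces the required finite surjection $\overline M\to\overline M_J$. ∎

## 5. Construction of $\overline D_{p,q}$

### Parameters

Let $V_m$ be the normalization of the plane of cubics $y^2=x^3+ax+b$ in the field of a point of exact order $m$. Its coordinate ring is the ring of modular forms for $\Gamma_1(m)$, with $a$ and $b$ of weights $4$ and $6$.

For $m=2,3,4$, the Tate normal forms show that this ring is polynomial, with weights $(2,4)$, $(1,3)$ and $(1,2)$. For $m\ge5$, $V_m$ is the cone over $X_1(m)$ defined by the Hodge bundle. For $m=5,6$, that bundle is $\mathcal O(1)$ on $\mathbb P^1$. Consequently
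$$V_m\setminus0\text{ is smooth for all }m,\qquad V_m\cong\mathbb A^2\text{ for }m\le6.\tag{6}$$

A point $\eta\in V_m$ over a cubic $E$ has a class $[\eta]\in H_1(E,\mathbb Q/\mathbb Z)$. If $E$ is smooth, it is the torsion point itself. If $E$ is cuspidal, it is zero.

If $E$ is nodal, $\eta$ is an orbit of the monodromy $(\alpha,\beta)\mapsto(\alpha+\beta,\beta)$ on points of order $m$ in $(\mathbb Q/\mathbb Z)^2$, and $[\eta]=\beta$. Each class of exact order $m$ comes from exactly one $\eta$. The components of the nodal locus correspond to the cusps of $X_1(m)$, and the order of $[\eta]$ is the number $n$ in Theorem A(3).

Put $V=V_p\times\mathbb A^8\times V_q$. A point of $V$ consists of polynomials
$$a(u)=\sum_{i=0}^4a_iu^i,\qquad b(u)=\sum_{i=0}^6b_iu^i,$$
a point $\eta_0\in V_p$ over $(a_0,b_0)$, and a point $\eta_\infty\in V_q$ over $(a_4,b_6)$.

Choose homogeneous generators of the rings of $V_p$ and $V_q$. Give them *slopes* $0$ and $1$ respectively. Give $a_i$ weight $4$ and slope $i/4$, and give $b_i$ weight $6$ and slope $i/6$. Let $(\lambda,\mu)\in\mathbb G_m^2$ multiply a coordinate of weight $h$ and slope $s$ by $\lambda^h\mu^{hs}$. This action rescales the equation and the coordinate $u$.

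Let $V^\circ\subset V$ be the open set where the equation is minimal with nonzero discriminant, and $[\eta_0]$ and $[\eta_\infty]$ have orders $p$ and $q$. By (F4), the orbits in $V^\circ$ are exactly the isomorphism classes of Dolgachev surfaces of type $(p,q)$. Applied at a geometric generic point, (F4) also shows that families of such surfaces correspond to maps to $V^\circ$, after shrinking and generically finite base change.

### The quotient

Write $s_k=\alpha_k/r_k$ in lowest terms. Let $\mathbb T=\mathbb G_m^2\times\mathbb G_m^N$ act on $V\times\mathbb A^N$, where $\mathbb A^N$ has coordinates $e_1,\dots,e_N$. The factor $\mathbb G_m^2$ acts on $V$ as above. The $k$-th additional factor $\epsilon_k$ multiplies $e_k$ by $\epsilon_k^{-1}$, multiplies each coordinate of weight $h$ and slope $s>s_k$ by $\epsilon_k^{hr_k(s-s_k)}$, and fixes the rest.

Let $U\subset V\times\mathbb A^N$ be the open set where:

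* some coordinate of slope $\le1/p$ is nonzero;
* some coordinate of slope $\ge1-1/q$ is nonzero;
* for each $k$, either $e_k$ or some coordinate of slope $s_k$ is nonzero.

If $p\ge7$, the first condition excludes the vertex of $V_p$, and similarly for $q$. By (6), $U$ is smooth in every case. Define
$$\overline D_{p,q}=U/\mathbb T\ \supset\ D_{p,q}=(V^\circ\times\mathbb G_m^N)/\mathbb T=V^\circ/\mathbb G_m^2 .$$

**Proposition 5.1.** *The torus $\mathbb T$ acts properly on $U$, and the quotient is projective of dimension $10$.*

*Proof.* Choose rational numbers $\theta_0<s_1<\theta_1<\dots<s_N<\theta_N$ in $(1/p,1-1/q)$. Let $V^k\subset V$ consist of the points having nonzero coordinates with slopes on both sides of $\theta_k$. This is both the stable and the semistable locus for a character of slope $\theta_k$. So $\mathbb G_m^2$ acts properly on $V^k$. The quotient $Q_k$ is projective, because all weights are positive.

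Define $\psi_k:V\times\mathbb A^N\to V$ by multiplying each coordinate of weight $h$ and slope $s$ by
$$\prod_{l>k,\ s>s_l}e_l^{hr_l(s-s_l)}\prod_{l\le k,\ s<s_l}e_l^{hr_l(s_l-s)} .$$
The conditions defining $U$ say exactly that $\psi_k\in V^k$ for every $k$.

The affine morphism $(\psi_k):U\to\prod V^k$ is equivariant for the closed embedding
$$\mathbb T\to(\mathbb G_m^2)^{N+1},\qquad(g,\epsilon)\mapsto\Big(g\prod_{l\le k}(\epsilon_l^{-\alpha_l},\epsilon_l^{r_l})\Big)_k .$$
So $\mathbb T$ acts properly, and the geometric quotient exists and is affine over $\prod Q_k$. Its dimension is $12+N-(2+N)=10$.

For properness, it suffices to find a limit for each $v:T^*\to V^\circ$. For each nonzero coordinate of $v$, plot the point
$$(\text{slope},\ \operatorname{ord}_\pi/\text{weight}).$$
The slopes $0$ and $1$ both occur. Restrict the lower convex hull to $[1/p,1-1/q]$, and prolong its first and last segments to obtain a function $\Phi$ on $[0,1]$.

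All plotted points lie on or above the graph of $\Phi$. The graph contains a plotted point at each break, one with slope $\le1/p$, and one with slope $\ge1-1/q$. After base change,
$$\Phi(s)=\nu+\nu's+\sum_k\nu_kr_k\max(s-s_k,0)$$
with integers $\nu,\nu'$ and $\nu_k\ge0$.

Act on $(v,1,\dots,1)$ by $(\pi^{-\nu},\pi^{-\nu'};\pi^{-\nu_1},\dots,\pi^{-\nu_N})$. This lowers the order of each coordinate by $h\Phi(s)$ and makes $e_k=\pi^{\nu_k}$. The resulting arc has a limit in $U$.

Thus $\overline D_{p,q}$ is proper. Being affine over $\prod Q_k$, it is finite over $\prod Q_k$, hence projective. ∎

### The chain attached to a point

Represent $\xi\in\overline D_{p,q}$ by $(v,e)$ with all $e_k\in\{0,1\}$. Cut $[0,1]$ into closed intervals at those $s_k$ for which $e_k=0$. To each interval $I$ attach a line with the equation
$$y^2=x^3+a_Ix+b_I,\qquad a_I=\sum_{i/4\in I}a_iu^i,\qquad b_I=\sum_{i/6\in I}b_iu^i.\tag{7}$$
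This is the equation $\psi_k(v,e)$ for any $\theta_k\in I$.

Glue $\infty$ on each line to $0$ on the next to obtain $Z_\xi$. Let $x_0$ and $x_\infty$ be the two unglued ends, and let $j_\xi$ be the $j$-map of (7). At a smooth point $z$, put
$$\ell_\xi(z)=\min\{v_z(a_I)/4,\ v_z(b_I)/6\},$$
regarding $a_I$ and $b_I$ as forms of degrees $4$ and $6$. Finally put
$$\gamma_\xi=\ell_\xi+\big(1-\tfrac1p\big)x_0+\big(1-\tfrac1q\big)x_\infty .$$

## 6. Proof of Theorem A

**Proposition 6.1.** *Let $\mathcal X\to T$ be a minimal degeneration of Dolgachev surfaces, with $\mathcal B=0$ and limit point $\xi\in\overline D_{p,q}$. Then its base invariant is $(Z_\xi,j_\xi,\gamma_\xi)$.*

*Over a link with nonzero discriminant, the dominating component of $X_0$ is birational to a torsor under (7). Its local invariants are $[\eta_0]$ at $x_0$, $[\eta_\infty]$ at $x_\infty$, and zero elsewhere, with one exception. If $\ell_\xi(z)=1$ for some $z$, there is one link, the Jacobian is constant, and the invariant at $z$ is $-\eta_0-\eta_\infty$.*

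*Proof.* Lift the classifying map to $(v,e):T\to U$. The base coordinates for the equations $\psi_k(v,e)$ satisfy $u_k=e_k^{r_k}u_{k-1}$. They define a family of nodal curves in $(\mathbb P^1)^{N+1}\times T$ with central fiber $Z_\xi$. By (F3), over $T^*$ we have
$$\Theta=\big(1-\tfrac1p\big)x_0+\big(1-\tfrac1q\big)x_\infty+\tfrac1{12}\operatorname{div}(a^3-\tau'b^2)$$
for a general constant $\tau'$.

At each cut, a coordinate of that slope is nonzero. Hence $a_I^3-\tau'b_I^2$ has exactly $12|I|$ zeros on its link away from the nodes. These account for all twelve zeros, so $\Theta$ avoids the nodes.

The first two conditions defining $U$ give $\gamma_\xi\le1$ at $x_0$ and $x_\infty$. Elsewhere the inequality is automatic.

If there are several links, the degree of $K+\Theta$ is $|I|-1/p$ on the first, $|I|-1/q$ on the last, and $|I|$ on the others. For a single link it is $1-1/p-1/q$. All these numbers are positive. By uniqueness of weighted stable limits, this family of curves is $\mathcal Z$. This proves the first assertion.

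Now fix a link with nonzero discriminant. By Proposition 3.2(2), we may compute on $\mathcal Y$. Over the generic point of the link, $\mathcal Y$ is smooth with Jacobian (7). At nodes, and at points with $0<\ell_\xi<1$, the fiber of (7) is additive, so the invariant is zero.

Suppose $\ell_\xi(z)=0$, and let $E_z$ be the cubic at $z$. The cover $\mathcal W_{\mathcal Y}$ is étale along a small circle around $z$. Its monodromy is therefore the product of the monodromies around those points of $P\subset C_t$ that tend to $z$. Each of these preserves the specialization map from the homology of a nearby fiber to $H_1(E_z,\mathbb Q/\mathbb Z)$. So their translation parts add in that group. By (F4), only a multiple fiber contributes, and it contributes $[\eta_0]$ or $[\eta_\infty]$.

Finally, suppose $\ell_\xi(z)=1$. Then $z\ne0,\infty$, there is a single link, and $a,b$ are multiples of $(u-z)^4,(u-z)^6$. The Jacobian is constant, so $\pi_1(\mathbb P^1\setminus\{0,z,\infty\})$ acts on $W$ by translations. The three invariants therefore sum to zero. ∎

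**Proof of (1).** We first show that a base invariant comes from only finitely many $\xi$.

The points $x_0,x_\infty$ lie in the finite support of $\gamma$. Once they are chosen, we know the order of the links, the coordinate on each link up to scale, and $\ell_\xi$. We also know the intervals, since on each link
$$|I|=\tfrac1{12}\deg j+\sum_z\ell_\xi(z).$$
So we know the common zeros and the ratio of $a_I^3$ and $b_I^2$. This determines each $\psi_k(\xi)$ up to $\mathbb G_m^2$ and finitely many choices. As $\overline D_{p,q}\to\prod Q_k$ is finite, the assertion follows.

Now let $\Omega\subset S\times\overline D_{p,q}$ be the closure of the graph of the classifying map. Each $(s,\xi)\in\Omega$ is the limit of a curve in the graph over the locus of Dolgachev fibers. Pulling back to that curve gives a minimal degeneration with central fiber $X_s$. By Proposition 6.1, the base invariant of $X_s$ is that of $\xi$.

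Hence the projective birational morphism $\Omega\to S$ has finite fibers. Since $S$ is normal, it is an isomorphism.

**Proof of (2).** Only the last sentence remains. Take a curve through a lift of $\xi$ in $U$ whose general point is an ordinary surface. After base change, (F4) gives a projective family over $T^*$. By (F2), it extends to a minimal degeneration, whose limit point is $\xi$.

**Proof of (3).** The vertices of $V_p$ and $V_q$ have codimension two. The non-minimal equations, and the equations with zero discriminant, have codimension nine. So the boundary divisors are the irreducible loci $\{e_k=0\}$ and the listed cusps. We identify their general points with stable limits of ordinary surfaces.

At a general point of $\{e_k=0\}$, there are two links, $\gamma<1$, and no zero of the discriminant tends to the node. By Proposition 3.2 and Lemma 3.4, $X_0$ has exactly two components. Near the double curve it is a cyclic quotient of a smooth genus one fibration over a node.

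By Proposition 6.1, the components are birational to Halphen surfaces of indices $p$ and $q$. Their fibers at the node have $\ell=1-s_k$ and $\ell=s_k$ respectively. As $s_k$ runs from $\frac16$ to $\frac56$, the types are
$$II^*|II,\quad III^*|III,\quad IV^*|IV,\quad I_0^*|I_0^*,\quad IV|IV^*,\quad III|III^*,\quad II|II^* .$$

At a general point of a cusp divisor, Propositions 3.3 and 6.1 show that $X_0$ is normal, and smooth outside one fiber. There $\hat X_z=nF$ has type $nI_1$. Put $r=m/n>1$.

The lc places of $(\hat X,F)$ correspond to the primitive vectors $(i,h)$ with $h>0$, modulo $(i,h)\sim(i+h,h)$, as in the fan of the Tate curve. Here $h=v_E(F)$. By (5), the components of the fiber correspond to vectors of height $r$.

The singularities of $X_0$ are thus the cyclic quotients given by cones over segments at height $r$, whose lattice lengths sum to $r$. Each has a $\mathbb Q$-Gorenstein smoothing, so it is of class T [KSB, §3]. For such a cone, class T means that $r$ divides the length. There is therefore exactly one segment, of length $r$. It gives a Wahl singularity of index $r$.

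**Proof of (4).** The curve $X_1(m)$ is rational exactly when $m\le10$ or $m=12$. In that case $V_m$ is toric, compatibly with its grading. If this holds for both $p$ and $q$, then $U$ and its quotient are toric. Otherwise $\overline D_{p,q}$ rationally dominates a curve of positive genus.

If $p\ge7$, all seven slopes occur, and the first two conditions defining $U$ remove exactly the two vertices. Trivializing the two Hodge bundles locally identifies $\overline D_{p,q}\to X_1(p)\times X_1(q)$ with a product. The fiber is a toric quotient that does not involve $p$ or $q$. ∎

**Remark 6.2.** For the pairs $(X,c_0F_p+c_\infty F_q)$, where $F_p,F_q$ are the reduced multiple fibers and $c_0,c_\infty\in[0,1]$ are rational, only the weights of $x_0$ and $x_\infty$ change. Parts (1) and (2) hold with the same proofs after replacing $1/p$ by $(1-c_0)/p$ and $1/q$ by $(1-c_\infty)/q$. So the compactification changes only when one of these numbers crosses a slope. This locates the walls anticipated at the end of [LL].

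## 7. Proof of Theorem C

Put $l=\operatorname{lcm}(p,q)$. Choose an elliptic curve $y^2=x^3+\alpha x+\beta$ with points $\eta_0,\eta_\infty$ of orders $p,q$ whose sum has order $l$. These points and the polynomials
$$a=\alpha(u-1)^4,\qquad b=\beta(u-1)^6$$
define a point $\xi\in\overline D_{p,q}$ with all $e_k=1$.

By Proposition 6.1, any minimal degeneration with limit $\xi$ has $Z_0=\mathbb P^1$. Its dominating component is birational to an elliptic surface $\hat X$ with three multiple fibers, of multiplicities $p$, $q$ and $l$.

Suppose the first inequality of Theorem C fails on a set of surfaces not contained in a countable union of proper closed subsets. Hilbert schemes have countably many components. So for some $g$ and $n=\Gamma\cdot F$ violating the inequality, there is a family of pairs $(X,\Gamma)$ dominating $D_{p,q}$.

Choose a punctured curve in this family, consisting of ordinary surfaces, whose image tends to $\xi$. Extend the surfaces to a minimal degeneration by (F2). Take the stable map limit of the normalizations of the curves $\Gamma$.

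Let $\Gamma_i$ be the normalized components of the limit that dominate $\mathbb P^1$, with genera $g_i$ and degrees $n_i$. Then $\sum n_i=n$ and $\sum g_i\le g$.

Each $\Gamma_i$ maps to $\hat X$. Its ramification indices over $0$, $\infty$ and $1$ are therefore divisible by $p$, $q$ and $l$ respectively. By Riemann–Hurwitz,
$$2g-2\ \ge\ \sum_i(2g_i-2)\ \ge\ n\Big(1-\frac1p-\frac1q-\frac1l\Big),$$
a contradiction.

The factor in parentheses is zero for $(p,q)=(2,3)$ and $(2,4)$, and positive otherwise. So every rational curve on a very general $X$ lies in a fiber. A general Dolgachev surface is ordinary, so these curves are its twelve nodal fibers. ∎
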